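\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Zunc}{Z_{\mathrm{unc}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}

\title[A Short Proof of the $\Sp(4)$ Expansion]{A Short Proof of the $\Sp(4)$ Expansion for Electrical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar electrical network with $2m$ boundary nodes determines an
$\Sp(4)$-invariant tensor. Kogan expanded it in coloring tensors indexed by
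$3$-noncrossing matchings, with coefficients obtained by reducing
superpositions of two groves.

We give a short, self-contained proof. The reduction rules for parallel edges,
triangles, and vertices of degree two and three are all one exchange move,
which a single bijection verifies. A pigeonhole argument shows that the
reduction ends at $3$-noncrossing matchings. We also deduce that the coloring
tensors form a basis, without using the characterization of planar response
matrices.
\end{abstract}

\maketitle

\section{Introduction}

Electrical quantities have been computed by counting forests since the work of
Kirchhoff \cite{Kir}. Take a weighted graph $G$ in a disk, with $2m$ marked
vertices, the \emph{nodes}, on the boundary circle. The relevant forests are
the \emph{groves}, the spanning forests all of whose trees reach a node. Let
$\Zunc$ be the total weight of the groves that keep all nodes apart. After
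multiplication by $\Zunc$, the minors of the response matrix $L$ of $G$ become
signed sums of grove weights \cite{Cha,CIM,KW}.

Products of two such sums lead to superpositions of two groves. Gao, Lam, and
Xu \cite{GLX} introduced local rules that simplify these superpositions.
Kogan \cite{Kog} modified the rules at the boundary and applied them to the
\emph{network tensor}
\begin{equation}\label{eq:ZG}
Z_G(v_1\otimes\dots\otimes v_{2m})
=\Pf\bigl(-L_{ij}\,\omega(v_i,v_j)\bigr)_{i,j=1}^{2m},
\end{equation}
where the $v_i$ lie in $W=\mathbb C^4$ and $\omega$ is the symplectic form.
Let $\TC(2m)$ be the set of perfect matchings of the nodes in which no three
chords cross one another. We regard $\xi\in\TC(2m)$ as a plane graph with a
vertex at each crossing. A signed count of its decompositions into two groves
defines a tensor $T_\xi$. The subject of this paper is the following result
\cite[Theorems~1.1 and~4.7]{Kog}.

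\begin{thm}[Kogan]\label{thm:intro}
Every planar network $G$ with $2m$ nodes satisfies
\[
Z_G=\frac1{\Zunc^2}\sum_{\xi\in\TC(2m)}Z[\xi]\,T_\xi .
\]
Here $Z[\xi]$ is the sum, over all superpositions $H$ of double groves in $G$,
of the weight of $H$ times the coefficient of $\xi$ in the reduction of $H$.
\end{thm}

We also recover Kogan's corollary that the $T_\xi$ are a basis of
$\Hom_{\Sp(4)}(W^{\otimes 2m},\mathbb C)$, so that the order of the reductions
does not matter.

Since $Z[\xi]$ is defined by the reduction, we keep the outline of
\cite{Kog}: expand over superpositions, then reduce. We simplify three steps.
\begin{enumerate}
\item In \cite{Kog} the rules and their boundary cases are checked one at a
time. We observe that the four rules for short cycles and for vertices of small
degree are the same deletion--contraction move,
\[
H\longmapsto\sum_{i\in\mathbb Z/k}H/x_i\setminus x_{i+1}
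\qquad(k=2,3).
\]
One bijection, which changes one edge of one grove, verifies all of them.
\item In \cite{Kog} the terminal graphs are identified by an estimate of vertex
and face degrees through Euler's formula. We instead cut a region along a
strand: two regions with seven corners between them cannot both have four.
\item The basis is obtained in \cite{Kog} from the theorem that planar response
matrices fill an open set \cite{CM}. We replace this by an explicit network on
five vertices.
\end{enumerate}
The proof of Theorem~\ref{thm:intro} uses only determinant identities and the
Jordan curve theorem. As in \cite{Kog}, the corollary also needs two classical
facts of invariant theory.

The devices we use have precedents. Contracting one edge and deleting another
at a trivalent vertex is a known reduction for pairs of spanning trees; see
\cite{FRS} and \cite[Section~3.4]{BMS}. Arguments with a minimal region bounded
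by curves go back to Steinitz; see \cite{HS}. The relation between chord
diagrams without three crossing chords and graphs without small faces appears,
in dual form, in the theory of squaregraphs \cite{BCE}. The idea of making a
network planar with negative conductances is taken from Schr{\o}der \cite{Sch};
see also \cite{Joh}.

Section~\ref{sec:networks} defines the coloring tensors and expands $Z_G$ over
superpositions. That material is known and is proved here for completeness.
Section~\ref{sec:sp4} introduces the exchange move and proves the theorem and
its corollary.

\section{Electrical networks and coloring tensors}\label{sec:networks}

Fix a finite graph $G=(V,E)$ embedded in a disk. Its nodes
$N=\{1,\dots,2m\}$ appear in this order around the boundary circle, and the
vertices in $I=V\setminus N$ are \emph{interior}. Edges carry conductances
$c_e$, and a set $F$ of edges has weight $w(F)=\prod_{e\in F}c_e$. We allow
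complex conductances and assume only that $\Zunc\ne0$. This covers the setting
of \cite{Kog}, where the $c_e$ are positive and every component of $G$ has a
node.

Write $M_A^B$ for the submatrix of $M$ with rows $A$ and columns $B$. Let $D$
be the $V\times E$ signed incidence matrix for some orientation of $G$, so that
the Laplacian is $\Delta=D\operatorname{diag}(c_e)D^{\mathsf T}$. For $|A|=|F|$,
\begin{equation}\label{eq:incidence}
\det D_A^F=
\begin{cases}
\pm1&\text{if $(V,F)$ is a forest with exactly one vertex outside $A$ per tree,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, a cycle makes the columns dependent, and a component inside $A$ makes
the rows dependent. If neither occurs, there are $|V|-|A|$ trees, each with one
vertex outside $A$, and we expand successively along leaves. The Cauchy--Binet
formula now gives $\det\Delta_I^I=\Zunc$, so we can form the \emph{response
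matrix}
\[
L=\Delta_N^N-\Delta_N^I(\Delta_I^I)^{-1}\Delta_I^N .
\]

\begin{defn}
Let $R=\{r_1<\dots<r_k\}$ and $S=\{s_1<\dots<s_k\}$ be disjoint sets of nodes.
A grove $F$ is an \emph{$(R,S)$-grove} if, for some permutation $\rho$, its
trees partition $N$ into the pairs $\{r_j,s_{\rho(j)}\}$ and singletons. We put
$\sgn(F)=\sgn(\rho)$.
\end{defn}

Such a grove has $2m-k$ trees, and hence $|I|+k$ edges. The next lemma is a
case of the all-minors matrix-tree theorem \cite{Cha,KW}.

\begin{lem}\label{lem:minor}
We have $\Zunc\det(-L_R^S)=\sum_F\sgn(F)\,w(F)$, summed over the
$(R,S)$-groves of $G$.
\end{lem}

\begin{proof}
List the interior vertices first. The Schur complement and Cauchy--Binet
formulas give
\[
\Zunc\det L_R^S=\det\Delta_{I\cup R}^{I\cup S}
=\sum_{|F|=|I|+k}w(F)\det D_{I\cup R}^F\,\det D_{I\cup S}^F .
\]
By \eqref{eq:incidence}, both determinants on the right are nonzero exactly
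when $F$ is an $(R,S)$-grove. On the columns $F$, the rows belonging to one
tree sum to zero. So row $s_{\rho(j)}$ is minus row $r_j$ modulo interior rows,
and the product of the two determinants is $(-1)^k\sgn(F)$.
\end{proof}

\subsection{Coloring tensors}

Let $e_1,f_1,e_2,f_2$ be a basis of $W$ whose only nonzero pairings are
$\omega(e_\ell,f_\ell)=-\omega(f_\ell,e_\ell)=1$. An ordered partition
$P=(R_1,S_1,R_2,S_2)$ of $N$, with empty parts allowed, indexes the basis
tensor $v_P\in W^{\otimes2m}$ that has $e_\ell$ in the positions $R_\ell$ and
$f_\ell$ in the positions $S_\ell$. Call $P$ \emph{balanced} if
$|R_\ell|=|S_\ell|$ for $\ell=1,2$, and then set
\[
\epsilon_P=\sgn(\sigma_P)\,(-1)^{\binom{|R_1|}2+\binom{|R_2|}2},
\]
where the permutation $\sigma_P$ lists $R_1,S_1,R_2,S_2$ in turn, each in
increasing order. A \emph{double grove of type $P$} is a pair of \emph{layers}
$(F_1,F_2)$ in which $F_\ell$ is an $(R_\ell,S_\ell)$-grove. There are none if
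$P$ is unbalanced.

\begin{defn}[{\cite[Definition~2.4]{Kog}}]
Let $H$ be a graph with node set $N$ whose edges have multiplicity $1$
(\emph{single}) or $2$ (\emph{double}). A \emph{coloring} of $H$ is a double
grove in $H$ that uses each edge as many times as its multiplicity. The
\emph{coloring tensor} is the linear form on $W^{\otimes 2m}$ given by
\[
T_H(v_P)=\sum_{(F_1,F_2)}\epsilon_P\sgn(F_1)\sgn(F_2),
\]
summed over the colorings of $H$ of type $P$.
\end{defn}

For fixed $P$, the sign of a coloring depends only on how its two layers
partition the nodes. Each double grove in $G$ is a coloring of exactly one
graph $H$ on the vertex set $V$, its \emph{superposition}. The weight $w(H)$ is
the product of the conductances in $H$, taken with multiplicity.

\begin{lem}\label{lem:superposition}
We have $\Zunc^2Z_G=\sum_Hw(H)\,T_H$, summed over the distinct superpositions
of double groves in $G$.
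\end{lem}

\begin{proof}
We evaluate at $v_P$, following \cite[Lemma~2.5]{Kog}. In the order
$R_1,S_1,R_2,S_2$, the matrix in \eqref{eq:ZG} is the direct sum of the two
blocks
\[
\begin{pmatrix}0&A_\ell\\-A_\ell^{\mathsf T}&0\end{pmatrix},
\qquad A_\ell=-L_{R_\ell}^{S_\ell}.
\]
If $P$ is unbalanced, one block is singular and both sides vanish. Otherwise
the $\ell$th block has Pfaffian $(-1)^{\binom{|R_\ell|}2}\det A_\ell$, so
$Z_G(v_P)=\epsilon_P\det A_1\det A_2$. Apply Lemma~\ref{lem:minor} to both
factors and collect the double groves with a common superposition.
\end{proof}

\section{The $\Sp(4,\mathbb C)$ expansion}\label{sec:sp4}

A \emph{diagram} is a graph $H$ embedded in the disk, with node set $N$ and
with single and double edges, such that
\begin{equation}\label{eq:count}
|E(H)|=2|I(H)|+m .
\end{equation}
Here $I(H)$ is the set of interior vertices, and edges and degrees are counted
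with multiplicity. Loops and parallel edges are allowed, and two parallel
single edges are not the same as a double edge. Every superposition is a
diagram, since its layers have $|I|+|R_1|$ and $|I|+|R_2|$ edges.

Write $H\setminus x$ for the deletion of an edge $x$, and $H/x$ for the
contraction of an edge that is not a loop. A node merged with an interior
vertex remains that node. \emph{A term that contracts an edge between two nodes
is zero.}

\begin{defn}\label{def:moves}
The \emph{moves} on a diagram $H$ are the following.
\begin{enumerate}
\item[(a)] If $H$ has a loop, an isolated node, or an interior vertex of degree
at most $1$, then $H\mapsto0$.
\item[(b)] If $x$ is a double edge and not a loop, then $H\mapsto H/x$.
\item[(c)] Let $X=\{x_1,\dots,x_k\}$ be a set of $k\in\{2,3\}$ single edges,
none a loop. Suppose that $X$ is a \emph{cycle} (two parallel edges, or the
sides of a triangular face) or a \emph{star} (all the edges at an interior
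vertex, leading to distinct neighbors). The \emph{exchange move} is
\[
H\longmapsto\sum_{i\in\mathbb Z/k}H/x_i\setminus x_{i+1}.
\]
\end{enumerate}
To \emph{reduce} $H$, apply moves, in any order, to the terms not in $\TC(2m)$
for as long as possible. Denote the result by $\alpha(H)$.
\end{defn}

\begin{remark}
These moves reproduce rules (0)--(8) of \cite[Definition~4.2]{Kog}, which are
adapted from \cite{GLX}. Rule (0) concerns multiplicities above $2$, which
never arise, and rule (1) says to stop at $\TC(2m)$. Rules (2) and (5) are
move (a), and rule (3) is move (b). The rest are move (c):
\[
\begin{array}{c|l|l}
\text{rule}&X&H/x_i\setminus x_{i+1}\\ \hline
(4)&\text{cycle, }k=2&\text{merge the ends and remove both edges}\\
(6)&\text{star, }k=2&\text{remove the center}\\
(7)&\text{star, }k=3&\text{remove the center and join two of its neighbors}\\
(8)&\text{cycle, }k=3&\text{merge two corners and keep one edge to the third}
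\end{array}
\]
For $k=2$ the two terms are the same graph, and we draw them alike. This gives
the factor $2$ in rules (4) and (6). The boundary exceptions in rules (3), (4),
and (8) are our convention on contractions. The vanishing for three or more
parallel edges in rule (4) is move (c) followed by move (a).
\end{remark}

Each nonzero term of a move has two fewer edges and one fewer interior vertex
than $H$. It is therefore a diagram, and every reduction stops. To see where it
stops, say that a path \emph{turns} at a vertex of degree $4$ if its two edges
there are not opposite.

\begin{lem}\label{lem:cut}
Let $H$ be a graph embedded in the disk, with nodes of degree $1$ and interior
vertices of degree $4$. If some simple cycle of $H$ has at most three turns,
then some face is bounded by a cycle with at most three edges.
\end{lem}

\begin{proof}
Among the simple cycles with at most three turns, choose $\gamma$ so that the
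open region $\Omega$ inside it is minimal under inclusion. Suppose that
$\Omega$ contains an edge. Prolong this edge at both ends without turning,
until each end has reached $\gamma$ or some vertex is repeated.

A repeated vertex gives a cycle with at most one turn around a smaller region.
Otherwise we have a path that cuts $\Omega$ in two. The two new boundary cycles
each have at most two turns at the ends of the path, and their other turns are
distinct turns of $\gamma$. Together they have at most $2+2+3=7$ turns, so one
of them has at most three. Both cases contradict minimality.

Hence $\Omega$ is a face. Then $\gamma$ turns at each of its vertices, so it
has at most three edges.
\end{proof}

\begin{prop}\label{prop:terminal}
A diagram that admits no move belongs to $\TC(2m)$. Thus $\alpha(H)$ is always
a linear combination of elements of $\TC(2m)$.
\end{prop}

\begin{proof}
Such a diagram has no loops, double edges, parallel edges, or triangular faces.
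Its nodes have degree at least $1$ and its interior vertices have degree at
least $4$. By \eqref{eq:count} the degrees add up to $4|I(H)|+2m$, so all these
bounds are equalities. By Lemma~\ref{lem:cut}, every simple cycle has at least
four turns.

Divide the edges into \emph{strands} by going straight through every interior
vertex. A strand that closed up or met itself would contain a cycle with at
most one turn. So the strands are simple arcs that pair the nodes. If two
strands met more than once, two meeting points consecutive along the first
would give a cycle with two turns. So two strands cross once if their endpoints
alternate, and are disjoint otherwise. Three pairwise crossing strands would
then give a cycle with three turns. Hence the pairing is a $3$-noncrossing
matching $\xi$.

The strands that cross a given strand are mutually disjoint, so their endpoints
determine the order in which it meets them. The diagram is therefore the graph
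of the chords of $\xi$.
\end{proof}

\begin{prop}\label{prop:exchange}
If $H\mapsto\sum_jH_j$ is a move, then $T_H=\sum_jT_{H_j}$.
\end{prop}

\begin{proof}
Fix a balanced $P$; all double groves below have type $P$. In case (a) there is
no coloring: a forest has no loop, every node is joined to another node in one
layer, and every interior vertex meets an edge of each layer.

Contraction identifies the double groves in $H/x$ with the double groves in $H$
that have $x$ in both layers, and it preserves signs. This agrees with our
convention when $x$ joins two nodes, because no two nodes are connected in both
layers. Case (b) follows.

In case (c), let $\mathcal C$ be the set of colorings of $H$. By the previous
paragraph, the colorings of $H/x_i\setminus x_{i+1}$ correspond to the set
$\mathcal C_i$ of double groves in $H$ that use $x_i$ twice, omit $x_{i+1}$,
and use every other edge according to its multiplicity. We give a
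sign-preserving bijection $\mathcal C\to\bigsqcup_i\mathcal C_i$.

A member of any of these sets uses edges of $X$ exactly $k$ times in all. A
grove cannot contain a whole cycle or miss a whole star, so one layer has one
edge of $X$ and the other has $k-1$. Define the \emph{free layer} to be the
layer with $k-1$ edges if $X$ is a cycle, and the layer with one edge if $X$ is
a star. When $k=2$, take $F_1$. We may replace the edges of $X$ in the free
layer by any equally many edges of $X$, and it remains a grove with the same
partition of the nodes. Indeed, any $k-1$ edges of a cycle form a tree on the
same vertices, and any one edge of a star attaches the center as a leaf.

The layers of a member of $\mathcal C$ split $X$ into two nonempty parts. Since
$k\le3$, there is exactly one $i\in\mathbb Z/k$ such that the free layer
contains $x_{i+1}$ but not $x_i$. Replace $x_{i+1}$ by $x_i$ in that layer, as
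in Figure~\ref{fig:exchange}. The result lies in $\mathcal C_i$ and has the
same free layer and the same sign. On $\mathcal C_i$, the inverse map replaces
$x_i$ by $x_{i+1}$ in the free layer.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,
  every node/.style={font=\small,text=black},
  freelayer/.style={red!75!black,line width=1pt},
  otherlayer/.style={blue!75!black,line width=1pt,dashed},
  omitted/.style={black!25}]
\begin{scope}
  \draw[otherlayer] (90:1)--node[left]{$x_1$}(210:1);
  \draw[freelayer] (210:1)--node[below]{$x_2$}(330:1)--node[right]{$x_3$}(90:1);
  \foreach \ang in {90,210,330}{\fill (\ang:1) circle (2pt);}
\end{scope}
\node at (1.75,.2) {$\longleftrightarrow$};
\begin{scope}[xshift=3.5cm]
  \draw[omitted] (210:1)--(330:1);
  \draw[otherlayer] (90:1) to[bend right=14] (210:1);
  \draw[freelayer] (90:1) to[bend left=14] (210:1);
  \draw[freelayer] (330:1)--(90:1);
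  \foreach \ang in {90,210,330}{\fill (\ang:1) circle (2pt);}
\end{scope}
\begin{scope}[xshift=8cm]
  \draw[otherlayer] (0,0)--node[left]{$x_1$}(90:1);
  \draw[freelayer] (0,0)--node[below=2pt]{$x_2$}(210:1);
  \draw[otherlayer] (0,0)--node[below=2pt]{$x_3$}(330:1);
  \fill (0,0) circle (2pt);
  \foreach \ang in {90,210,330}{\fill (\ang:1) circle (2pt);}
\end{scope}
\node at (9.75,.2) {$\longleftrightarrow$};
\begin{scope}[xshift=11.5cm]
  \draw[omitted] (0,0)--(210:1);
  \draw[otherlayer] (0,0) to[bend right=20] (90:1);
  \draw[freelayer] (0,0) to[bend left=20] (90:1);
  \draw[otherlayer] (0,0)--(330:1);
  \fill (0,0) circle (2pt);
  \foreach \ang in {90,210,330}{\fill (\ang:1) circle (2pt);}
\end{scope}
\end{tikzpicture}
\caption{The bijection for a cycle and for a star, with $k=3$ and $i=1$. The
free layer (solid) trades $x_2$ for $x_1$, while the other layer (dashed) stays
fixed.}
\label{fig:exchange}
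\end{figure}

We can now prove Theorem~\ref{thm:intro} in its precise form. Write
$[\xi]\alpha(H)$ for the coefficient of $\xi$ in $\alpha(H)$.

\begin{thm}\label{thm:main}
Let $G$ be a planar network with $2m$ nodes and $\Zunc\neq0$. Choose any
reduction $\alpha(H)$ of each superposition $H$ of a double grove in $G$. Then
\[
Z_G=\frac1{\Zunc^2}\sum_{\xi\in\TC(2m)}Z[\xi]\,T_\xi,
\qquad
Z[\xi]=\sum_Hw(H)\,[\xi]\alpha(H),
\]
where each superposition is counted once.
\end{thm}

\begin{proof}
Propositions~\ref{prop:terminal} and~\ref{prop:exchange} give
\begin{equation}\label{eq:TH}
T_H=\sum_{\xi\in\TC(2m)}[\xi]\alpha(H)\,T_\xi .
\end{equation}
Substitute this into Lemma~\ref{lem:superposition}.
\end{proof}

For the corollary we quote two classical facts about
$U=\Hom_{\Sp(4)}(W^{\otimes2m},\mathbb C)$. By the first fundamental theorem of
Brauer and Weyl \cite[Theorem~2.2]{RW}, the space $U$ is spanned by the tensors
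\[
\omega_\pi(v_1\otimes\dots\otimes v_{2m})
=\prod_{\{i<j\}\in\pi}\omega(v_i,v_j),
\]
where $\pi$ runs over all perfect matchings of $N$. By a result of Sundaram
\cite{Sun}, $\dim U=|\TC(2m)|$; see also \cite[Lemmas~2.16 and~2.19]{RW}.

\begin{cor}[{\cite[Corollary~4.8]{Kog}}]\label{cor:basis}
The family $(T_\xi)_{\xi\in\TC(2m)}$ is a basis of $U$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:superposition} to the graph $\xi$ with arbitrary positive
conductances. The left side lies in $U$ by \eqref{eq:ZG}. The right side is a
polynomial in the conductances in which $\prod_ec_e$ has coefficient $T_\xi$.
Hence $T_\xi\in U$. By Theorem~\ref{thm:main} and the two facts above, it now
suffices to realize a nonzero multiple of each $\omega_\pi$ as $Z_G$ with $G$
planar.

Draw the pairs of $\pi$ as arcs in general position, and place four vertices
$a,b,c,d$, in cyclic order, on the arcs close to each crossing. With unit
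conductances this is a network $G'$ of disjoint paths, drawn with crossings.
For $i\ne j$, its entry $L_{ij}$ is nonzero exactly when $\{i,j\}\in\pi$. So
$Z_{G'}$ is a nonzero multiple of $\omega_\pi$.

Replace each pair of crossing edges $ac,bd$ by a wheel: join a new hub to
$a,b,c,d$ with conductance $4$, and add the rim $ab,bc,cd,da$ with conductance
$-1$. The resulting network $G$ is planar. Eliminating a hub from the Laplacian
by a Schur complement has pivot $16$ and adds conductance $4\cdot4/16=1$
between any two of $a,b,c,d$. This cancels the rim and restores $ac$ and $bd$.
Thus $G$ has $\Zunc=\det\Delta_I^I\neq0$ and the same response matrix as $G'$,
so $Z_G=Z_{G'}$.
\end{proof}

By Corollary~\ref{cor:basis} and \eqref{eq:TH}, the coefficients of $\alpha(H)$
are the coordinates of $T_H$ in a basis. Neither $\alpha(H)$ nor $Z[\xi]$
therefore depends on the choice of moves.

\end{document}
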